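\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dx}[1][x]{\,\mathrm d #1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Determining the law of a stochastic conductivity from mean measurements in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what averaged boundary measurements reveal about a random conductivity that is piecewise constant on an unknown finite polyhedral mesh. We prove that the mean of the Neumann-to-Dirichlet map on an arbitrarily small boundary patch determines the entire probability law of the conductivity. This holds in all dimensions $n\ge2$, for generic smooth bounded domains and for bounded anomalies in a half-space, without any contrast, independence or moment condition. Explicit examples show that the statement fails for mirror symmetric domains and for curved interfaces.
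\end{abstract}

\section{Introduction}

In \emph{electrical impedance tomography} (EIT) one drives currents through the surface of a body, records the resulting voltages, and tries to infer the conductivity inside. Its uses range from medical imaging to geophysical prospecting; see the surveys \cite{Borcea,Uhlmann}.

The subject of this work is a body whose conductivity $\sigma$ is \emph{random}, for instance because it fluctuates while the measurements are being averaged. The only datum is the mean $\E(\Lambda(\sigma))$ of the Neumann-to-Dirichlet map on a small boundary patch. We assume that $\sigma$ is piecewise constant on a finite polyhedral mesh, which need not be known, and prove that \emph{this one operator determines the whole probability law of $\sigma$} (Theorem~\ref{thm:main}). It thus fixes the distribution of each cell value, all dependencies between the cells, and the probability of each possible inclusion shape. Two geometries are covered. In a generic smooth bounded domain, $\sigma$ may be random everywhere except next to the patch. In a half-space (cf.~\cite{HS}), it may be random in a bounded set. Some restriction on the domain is unavoidable, since the statement is false in a ball.

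The problem goes back to Barth, Harrach, Hyv\"onen and Mustonen \cite{BHHM}. They showed that the Factorization and Monotonicity Methods, applied to $\E(\Lambda(\sigma))$, find the support of an inclusion with deterministic shape and random conductivity, under a contrast condition on $\E(\sigma)$ or $\E(\sigma^{-1})$. C\^arstea \cite{Carstea} recently asked which statistics of a random coefficient can be recovered. He observed that the full \emph{law} of the Dirichlet-to-Neumann map determines the law of the coefficient in classes where deterministic uniqueness holds. On the other hand, his smooth radial examples show that the mean of this map, or any fixed number of its moments, need not determine even the mean of the coefficient. His recovery results from averaged data use the Green's operator in the interior of the body. In scattering theory, the principal symbol of the covariance of certain Gaussian potentials can be found from high-frequency data \cite{LPS}. We know of no earlier result that recovers an unrestricted joint law of the cell values from mean boundary data. For point masses, our theorem reduces to uniqueness for piecewise constant conductivities, which is classical \cite{AV,Druskin,KV}.

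The deterministic proofs strip off one layer after another by choosing currents adapted to the layers already found. Averaged data do not allow this, because the same current has to serve all realizations. Instead, we continue the mean potential analytically through the interfaces by the method of images. Every reflection multiplies a term by a random reflection coefficient, so that products of these coefficients appear under the expectation. The difficulty is to separate the resulting terms. In a generic domain this is done by the outer boundary, across which no nontrivial term can be continued. In the half-space we use that the continuation is unitary and determine its fixed vectors. Reflection arguments have a long history in deterministic problems with polyhedra \cite{AR,FI,Rondi}. One step below uses the mass transport principle from percolation theory \cite{BLPS}, in a form that we verify directly.

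We use the continuum model of EIT with exact data. The results concern uniqueness and qualitative stability; we obtain no stability rates.

Section~\ref{sec:setting} describes the model and the continuation procedure. The main theorem is stated and proved in Section~\ref{sec:law}. Section~\ref{sec:examples} derives a consequence for finitely many measurements and presents the counterexamples.

\section{The setting and reflection results}\label{sec:setting}

We first define the data and the admissible conductivities and domains. We then describe how averaged potentials continue across flat interfaces. Scalars are real unless stated otherwise.

\subsection{The stochastic Neumann-to-Dirichlet operator}

Let $D\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary or the half-space $\{x_n>0\}$. The measurement patch is $\Gamma=\partial D\cap B_0$, where $B_0$ is an arbitrarily small ball centered on $\partial D$ such that $D\cap B_0$ is a Lipschitz domain. We fix a connected open set $O$ with
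\[
D\cap B_0\subseteq O\subseteq D,\qquad D\setminus O\ \text{bounded},
\]
and consider conductivities that equal one in $O$. If $D$ is bounded, one may take $O=D\cap B_0$.

Let $L^2_\diamond(\Gamma)$ be the space of mean-free $L^2$-functions on $\Gamma$. Suppose that $\sigma$ is bounded above and below by positive constants. For $g\in L^2_\diamond(\Gamma)$ there is a unique $u^g_\sigma\in H^1_{\rm loc}(D)$, with $\nabla u^g_\sigma\in L^2(D)$ and zero mean on $\Gamma$, such that
\[
\int_D\sigma\nabla u^g_\sigma\cdot\nabla\phi\dx=\int_\Gamma g\phi\dx[s]
\qquad\text{whenever }\nabla\phi\in L^2(D).
\]
The local Neumann-to-Dirichlet map $\Lambda(\sigma):g\mapsto u^g_\sigma|_\Gamma$ is self-adjoint on $L^2_\diamond(\Gamma)$ and depends continuously on $\sigma\in L^\infty(D)$. The trace and Poincar\'e inequalities in $D\cap B_0$ give
\begin{equation}\label{eq:energy}
\|\sqrt\sigma\,\nabla u^g_\sigma\|_{L^2(D)}\le C\|g\|_{L^2(\Gamma)},\qquad \|\Lambda(\sigma)\|\le C^2,
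\end{equation}
with $C$ independent of $\sigma$.

\begin{definition}
A random field $\sigma$ with $\sigma=1$ in $O$ is a \emph{polyhedral random conductivity} if there is a deterministic finite set $\HH$ of hyperplanes such that, on the part of $D$ in each component of $\R^n\setminus\bigcup\HH$, the field equals a random variable with values in $(0,\infty)$.
\end{definition}

By \eqref{eq:energy}, the mean $\E(\Lambda(\sigma))$ exists without any moment assumption.

\begin{example}
Let $\chi_1,\dots,\chi_N$ be the characteristic functions of disjoint polyhedral pixels in $D\setminus O$.
\begin{enumerate}[(a)]
\item The pixel model $\sigma=1+\sum_j\theta_j\chi_j$ of \cite{BHHM} is covered, and $(\theta_1,\dots,\theta_N)$ may have any joint law on $(-1,\infty)^N$.
\item The $\theta_j$ may vanish with positive probability. Hence the model includes inclusions of random shape, position and topology, as long as they are unions of pixels.
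\end{enumerate}
\end{example}

\begin{definition}
A smooth bounded domain $D$ is \emph{generic} if
\begin{enumerate}
\item[(G1)] $\partial D$ contains no real-analytic arc, and
\item[(G2)] no isometry of $\R^n$ other than the identity maps a nonempty relatively open subset of $\partial D$ into $\partial D$.
\end{enumerate}
\end{definition}

The name is justified by the next lemma, in which the domains near a given $D_0$ are described by normal height functions in $C^\infty(\partial D_0)$.

\begin{lemma}
Near every smooth bounded domain, the generic domains form a residual, and hence dense, set in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
A boundary violating (G1) belongs, for some integer $m$, to the set $\mathcal F_m$ of boundaries that contain an arc $\zeta([-1/m,1/m])$ with $\zeta$ holomorphic in $|t|<2/m$, $|\zeta|\le m$ and $|\zeta'(0)|\ge1/m$. By Montel's theorem, $\mathcal F_m$ is closed. Suppose it has an interior point. By approximation, we may take this point to be the zero set, in a tubular neighborhood, of a polynomial $q$ with nonvanishing gradient. Put $\psi(x)=\sum_j3^{-j}\cos x_j$. The surfaces $\{q(x)+N^{-k}\psi(Nx)=0\}$ converge to $\{q=0\}$ in $C^{k-1}$. For a suitable $k$ and all large $N$, they therefore contain arcs $\zeta_N$ as above. The $(k+1)$st derivative of
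\[
\psi\big(N\zeta_N(t/N)\big)=-N^kq\big(\zeta_N(t/N)\big)
\]
is $O(1/N)$. Along a subsequence, $N\zeta_N(t/N)$ converges modulo $2\pi\mathbb Z^n$, locally uniformly in $t\in\mathbb C$, to $x+tv$ with $v\neq0$. Thus $\psi(x+tv)$ is a bounded polynomial on $\R$, that is, a constant. But if $j$ is the first index with $v_j\ne0$, the frequency $|v_j|$ has amplitude at least $3^{-j}-\sum_{i>j}3^{-i}>0$. So $\mathcal F_m$ is nowhere dense.

If (G1) holds and (G2) fails, the isometry cannot fix the open piece pointwise, as the piece would then be flat. It therefore maps the part of the boundary over some closed coordinate disk $U\subset\partial D_0$ into the part over a disjoint disk $U'$, both taken from a fixed countable family. For given $U,U'$, this is a closed condition. It is destroyed by adding a bump $N^{-k}\beta(N\,\cdot)$ supported in $U$, with $N$ large. Indeed, these bumps tend to zero in $C^{k-1}$ and leave the part over $U'$ unchanged, while the $(k-1)$st covariant derivative of the second fundamental form over $U$ becomes unbounded.
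\end{proof}

\subsection{Continuation by reflection}\label{sec:transport}

From now on, $D$ is generic or the half-space, and $\HH$ is fixed. If $D$ is bounded, we put $G=D$. If $D$ is the half-space, we put $G=\R^n$ and extend the conductivities evenly under the reflection $s_D$ in $\partial D$. In that case we enlarge $\HH$ so that it contains $\partial D$ and is invariant under $s_D$. The possible realizations of $\sigma$ form a set $\Theta\cong(0,\infty)^N$. Let $\mu$ be a finite signed Borel measure on $\Theta$.

The components of $G\setminus\bigcup\HH$ are called \emph{cells}. For cells $P,Q$ with a common facet, the \emph{reflection and transmission coefficients}
\[
r_{PQ}=\frac{\sigma_P-\sigma_Q}{\sigma_P+\sigma_Q},\qquad
t_{PQ}=\frac{2\sqrt{\sigma_P\sigma_Q}}{\sigma_P+\sigma_Q}=\sqrt{1-r_{PQ}^2}>0
\]
are bounded continuous functions on $\Theta$.

Let $W$ be the countable group of isometries generated by the reflections in the hyperplanes of $\HH$. It need not be discrete. Its elements are called \emph{labels}, and the hyperplanes $w^{-1}H$ with $w\in W$, $H\in\HH$ are called \emph{mirrors}. Consider the countable family consisting of the mirrors and the surfaces $w^{-1}\partial G$. A point is \emph{regular} if it lies on no member of this family. A polygonal path is \emph{admissible} if its vertices are regular and none of its points lies on two members.

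By (G1) and (G2), the intersection of two members is nowhere dense in one of them. By Sard's theorem, its radial projection from a regular point $x$ is meager. Hence the segment $[x,x']$ is admissible for a residual set of points $x'$, and every path with regular endpoints can be uniformly approximated by admissible ones.

A \emph{state} at a regular point $x$ is an element $a=\sum_wa_w\delta_w$ of $\ell^2(W;L^2(|\mu|))$ such that $a_w=0$ unless $wx\in G$. We think of the label $w$ as sitting at $wx$. A finitely supported state is \emph{transported} along an admissible path $\gamma$ by three rules.
\begin{enumerate}[(i)]
\item The coefficient $a_w$ is unchanged while $w\gamma$ stays in one cell.
\item Suppose $w\gamma$ passes from a cell $P$ to a cell $Q$. Then $\gamma$ crosses a mirror, with reflection $\tau\in W$ say, and we substitute
\begin{equation}\label{eq:rule}
\delta_w\mapsto t_{PQ}\,\delta_w+r_{PQ}\,\delta_{w\tau}.
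\end{equation}
Here $w\tau=sw$, where $s$ is the reflection in the hyperplane between $P$ and $Q$.
\item When $w\gamma$ reaches $\partial G$, the coefficient $a_w$ is set to zero.
\end{enumerate}
A \emph{branch} is a curve $w(t)\gamma(t)$ obtained by following one of the two labels in \eqref{eq:rule} at each crossing.

\begin{lemma}
A finitely supported state undergoes only finitely many substitutions along $\gamma$, so the rules define a linear map $\rho(\gamma)$. If $G=\R^n$, this map extends to a unitary operator on $\ell^2(W;L^2(|\mu|))$, whose inverse is the transport along the reversed path.
\end{lemma}

\begin{proof}
Otherwise, by K\"onig's lemma, some branch has crossing times $t_j\uparrow t_*$. The branch is Lipschitz and thus tends to a point $q$. Close to $t_*$ it meets only those hyperplanes of $\HH$ that contain $q$. Hence $w(t)^{-1}q$ is eventually constant, and its value is $\gamma(t_*)$. For large $j$, the mirror crossed at time $t_j$ then contains both $\gamma(t_j)$ and $\gamma(t_*)$. So it contains a vertex of $\gamma$, which is impossible.

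In (ii), the label $w\tau$ passes from $Q$ to $P$ at the same moment. As $r_{QP}=-r_{PQ}$, the substitution rotates the pair $(a_w,a_{w\tau})$, and the reversed path performs the inverse rotation. This gives the second assertion.
\end{proof}

The rules are an orthogonal form of the method of images. Let $G'\subseteq G$ be open, and let $u_\sigma$, $\sigma\in\Theta$, be a measurable family of solutions of $\nabla\cdot\sigma\nabla u_\sigma=0$ in $G'$. Assume that $\sqrt\sigma\,\nabla u_\sigma$ is bounded in $L^2_{\rm loc}(G')$ uniformly in $\sigma$. To a finitely supported state $a$ at $x$ whose labels sit in $G'$, we associate the harmonic vector field
\[
F_a(z)=\sum_w\int_\Theta a_w(\sigma)\sqrt{\sigma(wx)}\;\nabla(u_\sigma\circ w)(z)\dx[\mu(\sigma)],\qquad z\text{ near }x.
\]

\begin{lemma}\label{lem:cont}
If all branches starting from the support of $a$ stay in $G'$, then $F_{\rho(\gamma)a}$ is the analytic continuation of $F_a$ along $\gamma$.
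\end{lemma}

\begin{proof}
Consider a solution $u$ in a small ball centered on the facet between $P$ and $Q$. In the half of the ball that lies in $P$, the harmonic functions $\sigma_Pu+\sigma_Q\,u\circ s$ and $u-u\circ s$ have vanishing Neumann and Dirichlet data on the facet, respectively. Reflect the first evenly and the second oddly. It follows that $\sqrt{\sigma_P}\,u|_P$ continues harmonically to the other half as
\[
t_{PQ}\sqrt{\sigma_Q}\,u+r_{PQ}\sqrt{\sigma_P}\,u\circ s.
\]
This is \eqref{eq:rule}. The uniform bounds allow us to integrate over $\Theta$.
\end{proof}

\section{Determining the law of a stochastic conductivity}\label{sec:law}

Here is the main result.

\begin{theorem}[The mean determines the law]\label{thm:main}
Let $D\subset\R^n$, $n\geq2$, be a generic bounded domain or the half-space. Let $\sigma_1,\sigma_2$ be polyhedral random conductivities, possibly on different meshes. Then
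\[
\E(\Lambda(\sigma_1))=\E(\Lambda(\sigma_2))\quad\text{if and only if}\quad\sigma_1\text{ and }\sigma_2\text{ have the same law.}
\]
\end{theorem}

The ``if'' part is obvious. For the converse, let $\HH$ contain the hyperplanes of both meshes, and let $\mu$ be the difference of the two laws on $\Theta$. We must show that $\mu=0$. Since $\mu(\Theta)=0$, the function $\int u_\sigma^g\dx[\mu]$ has vanishing Cauchy data on $\Gamma$. It is harmonic in $O$, and so
\begin{equation}\label{eq:start}
\int_\Theta\nabla u^g_\sigma\dx[\mu]=0\quad\text{in }O,\qquad\text{for all }g\in L^2_\diamond(\Gamma).
\end{equation}
We will deduce that the moments of the reflection coefficients with respect to $\mu$ vanish.

\subsection{Layer stripping under the expectation}

This step is common to both geometries. For a reflection $\tau\in W$, put $(J_\tau a)_w=a_{w\tau}$. In each geometry we will define, for every regular $x$, a vector space $\NN_x$ of \emph{null states} at $x$ with the following properties.
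\begin{enumerate}
\item[(N1)] $\rho(\gamma)\NN_x\subseteq\NN_{x'}$ for every admissible path $\gamma$ from $x$ to $x'$.
\item[(N2)] $J_\tau\NN_x\subseteq\NN_{\tau x}$ for every reflection $\tau\in W$.
\item[(N3)] The elements of $\NN_x$ supported in a given finite set of labels form a closed subspace.
\end{enumerate}
We will also have a projection $(\Pi a)_w=\chi_{\Theta_w}a_w$, where the Borel sets $\Theta_w\subseteq\Theta$ are empty for $w$ outside a finite set $V$. If $D$ is bounded, $V=\{\id\}$. Finally, there will be a regular point $x_0\in G$ such that
\begin{enumerate}
\item[(N4)] $\NN:=\Pi\NN_{x_0}\subseteq\NN_{x_0}$.
\end{enumerate}
Then $\NN$ is a closed subspace of the range of $\Pi$. Call a regular point $x\in G$ \emph{good} if
\[
\NN\subseteq\NN_x\quad\text{and}\quad\Pi\NN_x\subseteq\NN.
\]
In particular, $x_0$ is good. The finitely many mirrors $w^{-1}H$ with $w\in V$, $H\in\HH$ cut $G$ into components, which we call \emph{chambers}. For paths inside a chamber, $\rho(\gamma)\Pi=\Pi=\Pi\rho(\gamma)$. By (N1), being good is therefore a property of a chamber.

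\begin{lemma}\label{lem:strip}
Let a good chamber share a facet with a second chamber, and let $\tau$ be the reflection in that facet. Assume that $\Pi J_\tau\Pi=0$. Then the second chamber is good, and $\NN$ is invariant under the operator
\[
(Ra)_w=\frac{\sigma(wx)-\sigma(w\tau x)}{\sigma(wx)+\sigma(w\tau x)}\,a_w,\qquad w\in V,
\]
where $x$ lies in the first chamber and $\tau x$ in the second.
\end{lemma}

\begin{proof}
Take a ball centered on the facet whose two halves lie in the two chambers, and a regular point $x$ in the first half. Let $\gamma$ be an admissible path in the ball from $x$ to $\tau x$ that crosses the facet once. Write $J=J_\tau$. On the range of $\Pi$, the operator $T=(1-R^2)^{1/2}$ is self-adjoint and injective. By \eqref{eq:rule},
\[
\rho(\gamma)\Pi=T\Pi+JR\Pi,\qquad \Pi\rho(\gamma^{-1})=T\Pi+R\Pi J.
\]

Let $b\in\NN$. Then $J\rho(\gamma)b=JTb+Rb$ belongs to $\NN_x$. Applying $\Pi$ gives $Rb\in\NN$. Consequently $T$ leaves $\NN$ and its orthogonal complement invariant. Hence $T\NN$ is dense in $\NN$, and $T^{-1}(\NN)=\NN$. Moreover, $Tb=\rho(\gamma)b-JRb\in\NN_{\tau x}$, so that $\NN\subseteq\NN_{\tau x}$ by (N3).

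Now let $a\in\NN_{\tau x}$. Both $Ja$ and $\rho(\gamma^{-1})a$ belong to $\NN_x$. Therefore
\[
T\Pi a=\Pi\rho(\gamma^{-1})a-R\Pi Ja\in\NN,
\]
and so $\Pi a\in\NN$.
\end{proof}

\subsection{Generic bounded domains}

\begin{proof}[Proof of Theorem~\ref{thm:main} for bounded $D$]
Let $\NN_x$ consist of the finitely supported states $a$ at $x$ such that $F_a=0$ for the families $u_\sigma=u^g_\sigma$, for all $g\in L^2_\diamond(\Gamma)$. Property (N2) is clear, and (N3) follows from \eqref{eq:energy}.

By Lemma~\ref{lem:cont}, property (N1) follows once we know that each term deleted by rule (iii) is null by itself. Suppose the transported state is null until a label $w$ reaches $\partial D$, from a cell $P$, at the point $q=w\gamma(t_*)$. By admissibility, $\gamma(t_*)$ lies on no mirror, and no other label is on $\partial D$ at this time. All other terms of $F_a$ are thus harmonic near $\gamma(t_*)$. Since $F_a=0$, the field
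\[
X^g=\int_\Theta a_w\sqrt{\sigma_P}\,\nabla u^g_\sigma\dx[\mu]
\]
extends real-analytically from $P$ to a full neighborhood of $q$.

If $g$ vanishes near $q$, the Neumann condition makes $X^g$ tangent to $\partial D$ there. A nonconstant integral curve of $X^g$ through a nearby boundary point would be a real-analytic arc in $\partial D$. By (G1), $X^g$ therefore vanishes on $\partial D$ near $q$. Being the gradient of a harmonic function, it vanishes in $P$ by uniqueness for the Cauchy problem. The currents vanishing near $q$ are dense, so $X^g=0$ in $P$ for all $g$. Hence $a_w\delta_w$ is null whenever $w$ sits in $P$, and (N1) is proved.

Let $\Pi a=a_\id\delta_\id$, so that the chambers are the cells. Choose a regular $x_0\in O$ in a cell whose boundary contains an open piece of $\partial D$. Transport $a\in\NN_{x_0}$ along a path that stays in this cell until it leaves $D$. The coefficient $a_\id$ is unchanged until it is deleted, and so $\Pi a\in\NN_{x_0}$ by the above. This is (N4).

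We have $\Pi J_\tau\Pi=0$ for every $\tau$, and $D$ is connected. By Lemma~\ref{lem:strip}, all cells are good, and $\NN$ is invariant under multiplication by every $r_{PQ}$. By \eqref{eq:start}, $\delta_\id\in\NN$. Thus, for every polynomial $f$ in the reflection coefficients, $\int f\,\nabla u^g_\sigma\dx[\mu]=0$ in $O$. Taking Neumann data on $\Gamma$ yields $\int f\dx[\mu]=0$.

Since $\sigma=1$ in $O$, finitely many reflection coefficients determine $\sigma$, and they embed $\Theta$ homeomorphically into a cube. The image of $\mu$ has vanishing moments. Hence $\mu=0$ by the Weierstrass theorem.
\end{proof}

\subsection{The half-space}

Now $G=\R^n$, and no term is ever deleted. Let $\NN_x$ be the space of all states $a$ such that
\[
\int_\Theta\big((\rho(\gamma)a)_w+(\rho(\gamma)a)_{s_Dw}\big)\dx[\mu]=0
\]
for every admissible path $\gamma$ from $x$ to a point $x'$ and every label $w$ with $wx'\in O$. This space is closed and satisfies (N1). It satisfies (N2) because $\rho(\tau\gamma)J_\tau=J_\tau\rho(\gamma)$. The data enter through the following lemma.

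\begin{lemma}\label{lem:ampl}
For every regular $x\in O$, the state $\delta_\id$ belongs to $\NN_x$.
\end{lemma}

\begin{proof}
For $y\in O$, let $u^y_\sigma$ be the potential of a dipole at $y$ with vanishing current on $\partial D$. That is,
\[
u^y_\sigma=\chi\,\partial_1\Phi(\cdot-y)+\tilde u_\sigma,
\]
where $-\Delta\Phi=\delta$, the cutoff $\chi$ equals one near $y$ and is supported in a ball in $O$, and $\tilde u_\sigma$ is the finite energy correction with zero mean on $\Gamma$. The source of $\tilde u_\sigma$ is smooth, mean-free, supported in that ball and independent of $\sigma$. So $\sqrt\sigma\,\nabla\tilde u_\sigma$ is uniformly bounded in $L^2(D)$. Green's formula gives $\int_\Gamma g\tilde u_\sigma\dx[s]=-\partial_1u^g_\sigma(y)$. By \eqref{eq:start} and $\mu(\Theta)=0$, the function $\int\tilde u_\sigma\dx[\mu]$ is harmonic in $O$ with vanishing Cauchy data on $\Gamma$. Hence $\int\nabla u^y_\sigma\dx[\mu]=0$ in $O\setminus\{y\}$. We extend $u^y_\sigma$ evenly to a solution in $G'=\R^n\setminus\{y,s_Dy\}$.

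Let $\gamma$ lead from $x$ to $x'$, let $a=\rho(\gamma)\delta_\id$, and let $wx'\in O$. Take a ball $B$ around $x'$ such that $wB\subseteq O$ and $vB$ lies in a cell for each $v$ in the support of $a$. Choose $z\in B$ so that $y=wz$ and $s_Dy$ lie on none of the finitely many branches, and so that $vz\in\{y,s_Dy\}$ only for $v\in\{w,s_Dw\}$. Almost every $z$ will do.

By Lemma~\ref{lem:cont} for the family $u_\sigma^y$, the field $F_a$ vanishes near $x'$. It thus vanishes in $B$ minus finitely many points. Only the terms with labels $w$ and $s_Dw$ can be singular at $z$, and $u^y_\sigma\circ s_Dw=u^y_\sigma\circ w$. The coefficient $\int(a_w+a_{s_Dw})\dx[\mu]$ of the singularity must therefore vanish.
\end{proof}

Let $K_\sigma$ be the closed convex hull of $\{\sigma\neq1\}\subset\R^n$. It is empty or a polytope with interior points, and it takes finitely many values on $\Theta$. The role of the outer boundary is now taken over by the next result, whose proof is given in Section~\ref{sec:fixed}.

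\begin{proposition}\label{prop:fixed}
Let $K\ne\emptyset$ be compact and convex, and let $x\notin K$ be regular. A state $a$ is fixed by $\rho(\gamma)$ for all admissible loops $\gamma$ at $x$ in $\R^n\setminus K$ if and only if, for every $w$, the coefficient $a_w$ vanishes $|\mu|$-almost everywhere on $\{\sigma:K_\sigma\not\subseteq wK\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the half-space]
Fix a nonempty value $K$ of $K_\sigma$ and a regular point $x_0\in O\setminus K$. Let $K'\subseteq K$ be nonempty, compact and convex. The closed space $\NN_{x_0}$ is invariant under the unitary group generated by the loops at $x_0$ in $\R^n\setminus K'$. It is therefore invariant under the orthogonal projection $E_{K'}$ onto the fixed vectors of this group. By Proposition~\ref{prop:fixed}, $E_{K'}$ multiplies $a_w$ by the characteristic function of $\{K_\sigma\subseteq wK'\}$.

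Let $K'$ run through one singleton in $K$ and the countably many nonempty sets of the form $w^{-1}K_\sigma$ that are properly contained in $K$. The strongly convergent product $\Pi=E_K\prod_{K'}(1-E_{K'})$ is given by
\[
(\Pi a)_w=\chi_{\{K_\sigma=wK\}}\,a_w,
\]
and it satisfies (N4). The set $V$ of labels for which $wK$ is a value of $K_\sigma$ is finite and contains $\id$. For paths outside $K$ we have $\rho(\gamma)\Pi=\Pi=\Pi\rho(\gamma)$, so all regular points outside $K$ are good.

Let $z_K$ be the centroid of $K$. If a mirror does not contain $z_K$, its reflection satisfies $\tau K\ne K$, and hence $\Pi J_\tau\Pi=0$. Every chamber can be reached from infinity by moving toward $z_K$ along a ray that passes from one chamber to the next only through facets whose hyperplanes miss $z_K$. Lemma~\ref{lem:strip} applies successively at these facets. Choose one such ray for each chamber. The finitely many reflection coefficients met along the rays determine $\sigma$, because $\sigma=1$ near infinity.

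By Lemma~\ref{lem:ampl}, $\chi_{\{K_\sigma=K\}}\delta_\id\in\NN$. By Lemma~\ref{lem:strip}, it stays in $\NN\subseteq\NN_{x_0}$ after multiplication by any polynomial $f$ in these coefficients. The definition of $\NN_{x_0}$, with the constant path and $w=\id$, gives
\[
\int_{\{K_\sigma=K\}}f\dx[\mu]=0.
\]
As before, the restriction of $\mu$ to $\{K_\sigma=K\}$ vanishes. Since $K$ was arbitrary, $\mu$ is concentrated on the single point $\sigma\equiv1$. Finally, $\mu(\Theta)=0$ gives $\mu=0$.
\end{proof}

\subsection{Fixed states}\label{sec:fixed}

It remains to prove Proposition~\ref{prop:fixed}. Think of a label $w$ as the copy $w^{-1}K_\sigma$ of the polytope. We show that a fixed state satisfies linear identities at each vertex, which allow us to roll this copy in any prescribed direction. We then show that this is incompatible with square summability.

We begin at a single vertex. Let $\sigma>0$ be constant on the cells of finitely many hyperplanes through the origin of $\R^k$, $k\ge2$, and let $W_0$ be the group generated by their reflections. Assume that the closed convex hull $C$ of $\{\sigma\ne1\}$ is nonempty and contains no line. Its polar cone is $C^\circ=\{\xi:\xi\cdot e\le0\text{ for all }e\in C\}$. Consider families of functions $\Psi_P$, one for each cell, defined on a set on which $W_0$ acts and satisfying
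\begin{equation}\label{eq:transfer}
\Psi_Q(v)=t_{PQ}^{-1}\big(\Psi_P(v)-r_{PQ}\Psi_P(sv)\big)
\end{equation}
whenever $P$ and $Q$ share a facet with reflection $s$. The complement of $C$ is connected, and $\sigma=1$ there. So $\Psi_P$ is the same function $c$ for all cells $P\not\subseteq C$.

\begin{lemma}\label{lem:cone}
For every unit vector $\xi$ there are finitely many $\varphi_i\in W_0$ and $\beta_i\in\R$ such that $\varphi_i\xi\notin C^\circ$ for all $i$ and, for every family as above,
\begin{equation}\label{eq:identity}
c(v)=\sum_i\beta_i\,c(\varphi_iv)\qquad\text{for all }v.
\end{equation}
\end{lemma}

\begin{proof}
Put $m(\xi)=\max\{\xi\cdot e:e\in C,\ |e|=1\}$, so that $C^\circ=\{m\le0\}$. It suffices to find, for each unit $\xi\in C^\circ$, an identity \eqref{eq:identity} with $m(\varphi_i\xi)>m(\xi)$ for all $i$. Indeed, by continuity and compactness, finitely many such identities then give a uniform gain for all unit $\xi\in C^\circ$. Substituting them into each other a bounded number of times makes $m$ positive in every term. We argue by induction on $k$.

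Let $k=2$, and measure angles from the bisector of $C$. Let
\[
-\alpha=\alpha_0<\dots<\alpha_N=\alpha,\qquad 0<\alpha<\pi/2,
\]
be the angles of the rays in $C$ that separate cells. Their reflections act on angles by $s_j(\eta)=2\alpha_j-\eta$. The reflection coefficients at $\alpha_0$ and $\alpha_N$ are nonzero. If $\eta\in[-\pi,\pi]$ is the angle of $-\xi$, then $m(\xi)=-\cos\min(\pi,|\eta|+\alpha)$. By symmetry, we may thus assume that $0\le\eta\le\pi/2-\alpha$.

Let $j_*$ be the last index with $\alpha_{j_*}\le0$. Use \eqref{eq:transfer} to express $\Psi$ on the cell following this ray in terms of $c$, once from each side of $C$. Equate the two results and replace $v$ by $s_0v$. This gives a linear relation between the values $c(\varphi v)$ with
\[
\varphi=s_{j_1}\cdots s_{j_l}s_0,\qquad j_1<\dots<j_l\le j_*\quad\text{or}\quad j_1>\dots>j_l>j_*,\qquad l\ge0.
\]
The term with $l=1$ and $j_1=0$ is a nonzero multiple of $c(v)$. The angle of $-\varphi\xi$ is
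\[
\pm(\eta+2\alpha+2S),\qquad S=\alpha_{j_l}-\alpha_{j_{l-1}}+\dots\pm\alpha_{j_1}.
\]
The numbers $\alpha_{j_1},\dots,\alpha_{j_l}$ are all nonpositive or all positive, and their moduli strictly decrease. Hence $|S|\le\alpha$, and $S=-\alpha$ only for the term just singled out. For all other terms,
\[
\eta<\eta+2\alpha+2S\le\eta+4\alpha<2\pi-\eta,
\]
which implies $m(\varphi\xi)>m(\xi)$.

Let $k>2$. Since $m(\xi)\le0$, the triangle inequality shows that the maximum is attained at a unit vector $e$ on an extreme ray of the polyhedral cone $C$. This ray lies in the closure of a cell with $\sigma\neq1$. Projecting along $e$ the cells whose closures contain $e$, we get a configuration in $e^\perp$. Its cone $C_e$ is nonempty and lies in the projection of $C$, which contains no line. The function $c$ is unchanged, because one of the projected cells is not contained in the projection of $C$.

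As $-1<m(\xi)\le0$, the projection of $\xi$ is nonzero. The induction hypothesis gives an identity in which $\varphi_ie=e$ and $\varphi_i\xi\cdot e_i>0$ for some $e_i\in C_e$. For small $\varepsilon>0$ we have $e+\varepsilon e_i\in C$, and so
\[
m(\varphi_i\xi)\ge\frac{m(\xi)+\varepsilon\,\varphi_i\xi\cdot e_i}{\sqrt{1+\varepsilon^2|e_i|^2}}>m(\xi).\qedhere
\]
\end{proof}

Now fix $\sigma\in\Theta$ with $K_\sigma\ne\emptyset$. Lemma~\ref{lem:cone} applies at each vertex $p$ of $K_\sigma$, with $p$ as the origin and with the hyperplanes of $\HH$ through $p$. The cone $C$ lies in the tangent cone of $K_\sigma$ at $p$. For a unit vector $\xi$, define the \emph{height}
\[
H_\xi(w)=\max\{\xi\cdot z:\ z\in w^{-1}K_\sigma\}.
\]
Suppose it is attained at the vertex $w^{-1}p$. With primes denoting linear parts, this means that $\zeta=w'\xi$ lies in the normal cone of $K_\sigma$ at $p$. The identity belonging to $p$ and $\zeta$ satisfies
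\[
H_\xi(\varphi_iw)-H_\xi(w)=\max_{y\in K_\sigma}\varphi_i'\zeta\cdot(y-p)>0.
\]
The possible pairs $(p,\zeta)$ form a compact set. We can therefore fix $\varepsilon>0$ and a finite list of identities, each attached to a vertex, with the following property.
\begin{enumerate}
\item[(R)] For all $w$ and $\xi$, the list contains an identity whose vertex $p$ satisfies $\xi\cdot w^{-1}p=H_\xi(w)$ and for which $H_\xi(\varphi_iw)\ge H_\xi(w)+\varepsilon$ for all $i$.
\end{enumerate}
We say that $c:W\to\R$ is \emph{invisible in} an open set $Z$ if every listed identity, with vertex $p$ say, holds at all $v$ with $v^{-1}p\in Z$.

\begin{lemma}\label{lem:l2}
Let $K\neq\emptyset$ be compact and convex. If $c\in\ell^2(W)$ is invisible in $\R^n\setminus K$, then $c(w)=0$ whenever $K_\sigma\not\subseteq wK$.
\end{lemma}

\begin{proof}
Fix $o\in K_\sigma$, and put $z_w=w^{-1}o$ and $d=\diam K_\sigma$. Then $0\le H_\xi(w)-\xi\cdot z_w\le d$.

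\emph{Step 1: unique continuation.} One application of (R) moves $z_w$ by at most $2d$. Applying it $\lceil(d+1)/\varepsilon\rceil$ times, we find $L\geq1$ with the following property. If $c$ is invisible in $B(z_w,L)$ and $\xi$ is a unit vector, then $c(w)$ is a linear combination of values $c(v)$ with
\[
|z_v-z_w|\le L,\qquad \xi\cdot(z_v-z_w)\ge1.
\]
If $|z_w-y|\ge L^2$ and $\xi$ points from $z_w$ to $y$, it follows that $|z_v-y|^2\le|z_w-y|^2-L^2$. Put $M=L^2+L+1$. By iteration, if $c$ is invisible in $B(y,M)$ and vanishes for $z_w\in B(y,L^2)$, then it vanishes for $z_w\in B(y,L^2+1)$.

Let $Z=\{x_n>0\}$, $Z'=\{x_n>M\}$ and $S=B(y_0,L^2)$ with some $y_0\in Z'$. Moving the center $y$ in steps of length at most one, we conclude for every isometry $h$ of $\R^n$:
\begin{equation}\label{eq:ucp}
\text{if $c$ is invisible in $h^{-1}Z$ and vanishes for $hz_w\in S$, then it vanishes for $hz_w\in Z'$.}
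\end{equation}

\emph{Step 2: mass transport.} Let $P_h$ be the orthogonal projection of $\ell^2(W)$ onto the functions that are invisible in $h^{-1}Z$. Let $\chi_h$ be multiplication by the characteristic function of $\{w:hz_w\in S\}$, and let $U_h$ be the partial isometry in the polar decomposition of $\chi_hP_h$.

These operators depend measurably on $h$. Indeed, the kernel of $P_h$ is spanned by countably many measurably varying vectors, and $U_h$ is the strong limit of $\chi_hP_h(P_h\chi_hP_h+1/j)^{-1/2}$ as $j\to\infty$. The construction commutes with right multiplication of the labels. So the matrix entries satisfy
\[
U_{hv}(w_1v,w_2v)=U_h(w_1,w_2),\qquad v\in W,
\]
and likewise for $P_h$.

If $ho\in Z'$, then \eqref{eq:ucp} shows that $P_h\delta_\id$ is orthogonal to the kernel of $\chi_hP_h$. Hence $\|P_h\delta_\id\|=\|U_hP_h\delta_\id\|=\|U_h\delta_\id\|$. The Haar measure of the Euclidean group is bi-invariant, and therefore
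\begin{align*}
\int_{\{ho\in Z'\}}\|P_h\delta_\id\|^2\dx[h]
&\le\sum_w\int|U_h(w,\id)|^2\dx[h]
=\sum_w\int|U_{hw^{-1}}(\id,w^{-1})|^2\dx[h]\\
&=\int\|U_h^*\delta_\id\|^2\dx[h]\le\int_{\{ho\in S\}}\dx[h]<\infty.
\end{align*}
The first integrand is invariant under composing $h$ on the left with translations parallel to $\partial Z$. Since $n\ge2$, it must vanish almost everywhere on $\{ho\in Z'\}$. As $W$ is countable, we conclude that for almost every $h$,
\begin{equation}\label{eq:far}
P_h\delta_w=0\qquad\text{for all $w$ with }hz_w\in Z'.
\end{equation}

\emph{Step 3: conclusion.} Let $w^{-1}K_\sigma\not\subseteq K$. For $h$ in a nonempty open set, the half-space $h^{-1}Z$ meets $w^{-1}K_\sigma$ and misses $K$. Choose such an $h$ satisfying \eqref{eq:far}. Then $c=P_hc$, so $c(v)=0$ whenever $hz_v\in Z'$. Apply (R) repeatedly, starting from $w$, with $\xi$ the inner normal of $h^{-1}Z$. The heights increase, so all vertices used lie in $h^{-1}Z$. After finitely many steps, $c(w)$ is expressed by values $c(v)$ with $hz_v\in Z'$. Thus $c(w)=0$.
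\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
If $K_\sigma\subseteq wK$, then $w\gamma$ meets no jump of $\sigma$, and $\delta_w$ is fixed. This proves sufficiency.

Conversely, let $a$ be fixed. Each row of $\rho(\gamma)$ has finitely many nonzero entries, which are integer polynomials in the reflection and transmission coefficients. Hence only countably many distinct equations $(\rho(\gamma)a)_w=a_w$ occur, and for almost every $\sigma$ they all hold. We may thus fix $\sigma$ with $K_\sigma\neq\emptyset$ and regard $a$ as an element of $\ell^2(W)$. After subtracting the components with $K_\sigma\subseteq wK$, we must show that $a=0$.

For regular $z\notin K$, let $a^z$ be the transport of $a$ to $z$ within $\R^n\setminus K$. It does not depend on the path. Define
\[
\Psi(y,w)=(a^{w^{-1}y})_w\qquad\text{for regular }y\notin wK.
\]
This does not change while $y$ moves within a cell and avoids $wK$. Suppose $y$ passes from $P$ to $Q$ through a point outside $wK$, and write $\Psi_P,\Psi_Q$ for the values on the two sides. Rule \eqref{eq:rule} gives
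\[
\Psi_P(sv)=r_{PQ}\Psi_P(v)+t_{PQ}\Psi_Q(sv),\qquad v\in\{w,sw\},
\]
which is \eqref{eq:transfer}.

Every point outside two compact convex sets starts a ray that misses both. So $\R^n\setminus(wK\cup K_\sigma)$ is connected, and $\Psi(\cdot,w)$ has a constant value $c(w)$ there. On any finite set of labels, $c$ agrees with $a^z$ for large $|z|$. Since $\|a^z\|=\|a\|$, we get $c\in\ell^2(W)$.

Let $p$ be a vertex of $K_\sigma$ with $w^{-1}p\notin K$, and let $W_0$ be the reflection group at $p$. All sets $vK$ with $v\in W_0w$ have the same positive distance from $p$. Near $p$, the function $\Psi$ therefore defines a family satisfying \eqref{eq:transfer} on $W_0w$, whose exterior value is $c$. Hence $c$ is invisible in $\R^n\setminus K$, and Lemma~\ref{lem:l2} gives $c(w)=0$ if $K_\sigma\not\subseteq wK$. For the other labels, $c(w)=a_w=0$.

Finally, take a regular $z$ with $\dist(z,K)>\diam K_\sigma+1$, and any $w$. Join $wz$ to a point outside $K_\sigma$ by an admissible segment of length at most $\diam K_\sigma+1$. Using \eqref{eq:transfer} along this segment expresses $\Psi(wz,w)$ by values of $c$. This is legitimate because, for the labels $v$ involved, $v^{-1}y$ starts at $z$ and moves continuously with the speed of $y$, so it never meets $K$. Thus $a^z=0$, and $a=0$ by unitarity.
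\end{proof}

\section{Consequences and examples}\label{sec:examples}

On compact parameter sets, Theorem~\ref{thm:main} implies that every continuous statistic can be approximated by an affine function of finitely many mean power measurements.

\begin{corollary}\label{cor:linear}
Let $D$ be as in Theorem~\ref{thm:main}, let $\Theta_0\subset\Theta$ be compact, and let $f\in C(\Theta_0)$ and $\varepsilon>0$. There are currents $g_1,\dots,g_m\in L^2_\diamond(\Gamma)$ and numbers $\lambda_0,\dots,\lambda_m$ such that every random conductivity with values in $\Theta_0$ satisfies
\[
\Big|\,\E(f(\sigma))-\lambda_0-\sum_{j=1}^m\lambda_j\int_\Gamma g_j\,\E(\Lambda(\sigma))g_j\dx[s]\,\Big|<\varepsilon.
\]
\end{corollary}

\begin{proof}
Let a signed measure on $\Theta_0$ annihilate the constants and all functions $\sigma\mapsto\int_\Gamma g\Lambda(\sigma)g\dx[s]$. It is a multiple of the difference of two probability laws with the same mean operator, and so it is zero. By the Hahn--Banach theorem, these functions span a dense subspace of $C(\Theta_0)$. Approximate $f$ and take expectations.
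\end{proof}

The corollary also has a deterministic meaning. On any compact range of contrasts, the cell values of a conductivity can be approximated uniformly, to any accuracy, by \emph{affine} functions of $\Lambda(\sigma)$. Similarly, by Theorem~\ref{thm:main}, the point mass at $\sigma_0$ is the only minimizer of the convex functional $\pi\mapsto\|\int\Lambda(\sigma)\dx[\pi]-\Lambda(\sigma_0)\|$ on the probability measures on $\Theta$. A different convex reformulation, as a semidefinite program, is due to Harrach \cite{Harrach}.

We close with two elementary examples, in the spirit of \cite{Carstea}, which show that the geometric hypotheses cannot simply be omitted. In both, the random value $k$ equals $k_0$ or $1/k_0$ with equal probability, where $k_0\ne1$.

\begin{example}[Symmetric domains]
Let $D$ be invariant under the reflection $s$ in a hyperplane $H$, and let $B_0$ lie on one side of $H$. Put $\sigma=1$ on that side and $\sigma=k$ on the other. Let $u_N$ and $u_D$ be the potentials in the first half, for the current $g$, with homogeneous Neumann and Dirichlet conditions on $H$, respectively. Up to a constant, the potential in $D$ is
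\[
\frac{u_N+ku_D}{1+k}\quad\text{in the first half},\qquad
\frac{(u_N-u_D)\circ s}{1+k}\quad\text{in the second}.
\]
Since $\E(1/(1+k))=1/2$, we get $\E(\Lambda(\sigma))=\Lambda(1)$. Thus Theorem~\ref{thm:main} fails in every mirror symmetric bounded domain, and in particular in a ball. In the half-space, the same example shows that the boundedness of $D\setminus O$ cannot be dropped.
\end{example}

\begin{example}[Curved interfaces]
In the unit disk, let $\sigma=k$ for $|x|<\varrho<1$ and $\sigma=1$ elsewhere, and put $\kappa=(1-k)/(1+k)$. The full Neumann-to-Dirichlet map has the eigenvalues $j^{-1}(1+q_j)/(1-q_j)$, $j\ge1$, where $q_j=\kappa\varrho^{2j}$. Replacing $k$ by $1/k$ changes the sign of $\kappa$, and
\[
\frac12\Big(\frac{1+q_j}{1-q_j}+\frac{1-q_j}{1+q_j}\Big)=\frac{1+q_j^2}{1-q_j^2}.
\]
The mean data therefore equal those of a deterministic disk with radius $\varrho^2$ and parameter $\kappa^2$. By conformal invariance, the example carries over to every simply connected generic planar domain and to the half-plane. So flat interfaces cannot be replaced by real-analytic ones.
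\end{example}

\section{Concluding remarks}

For polyhedral random conductivities in a generic bounded domain or in a half-space, the mean of the local Neumann-to-Dirichlet map determines the law of the conductivity. It thus carries as much information as the full law of that map. Two questions remain open. The first is whether the result holds in every smooth domain, in particular in a ball, when the random cells stay away from the boundary. The second is how fast the number of currents and the size of the coefficients in Corollary~\ref{cor:linear} must grow as $\varepsilon\to0$.

\end{document}
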